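\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newenvironment{mat}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
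\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\wt}{\widetilde}
\newcommand{\GQp}{\mathscr{G}_{\bQ_p}}
\newcommand{\Lsep}{L^{\operatorname{sep}}}
\newcommand{\kX}{k\llbracket X\rrbracket}

\begin{document}

\title[The metaplectic supersingular correspondence]{A short proof of the mod-$p$ metaplectic supersingular correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witthaus showed that Colmez's functor matches the genuine supersingular mod-$p$ representations of the metaplectic double cover of $\GL_2(\bQ_p)$ with the irreducible four-dimensional Galois representations that are isomorphic to all their quadratic twists. We give a short proof, which includes the classification of the supersingular representations. After marking a vector on one side and a character of inertia on the other, the correspondence becomes the expansion of a two-digit number in base $p$.
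\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Supersingular representations of $\GL_2(\bQ_p)$ and of its double cover}
Barthel and Livn\'e \cite{BL} singled out the supersingular mod-$p$ representations of $G=\GL_2(\bQ_p)$, and Breuil \cite{Breuil_I} classified them. Breuil's list matches the list of irreducible two-dimensional representations of the absolute Galois group $\GQp$, and Colmez \cite{Colmez} realized the matching by a functor built from $(\varphi,\Gamma)$-modules. In the form given to it in \cite{Breuil_phi}, this functor $\bV$ applies to any smooth representation of the mirabolic subgroup $P\subset G$.

For odd $p$, Peskin \cite{Peskin} classified the irreducible admissible genuine mod-$p$ representations of the double cover of $\SL_2(\bQ_p)$, apart from the supersingular ones. For the double cover $\wt G$ of $G$, Witthaus \cite{W_class} obtained a complete classification. Since $\wt G$ splits over $P$, the functor $\bV$ can be evaluated on these representations, and in \cite{W} he proved the following theorem.

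\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{main}
Let $k$ be a finite field of odd characteristic $p$. Then $\pi\mapsto\bV(\pi)$ is a bijection between the sets of isomorphism classes of
\begin{enumerate}
\item[{\rm (a)}] absolutely irreducible genuine supersingular $k$-representations of $\wt G$, and
\item[{\rm (b)}] absolutely irreducible smooth $\rho\colon\GQp\to\GL_4(k)$ such that $\rho\otimes\chi\cong\rho$ for every character $\chi$ with $\chi^2=\mathbf 1$.
\end{enumerate}
\end{thm}

\subsection{Motivation and goal}
The only earlier proof known to us is that of \cite{W}. It starts from the classification in \cite{W_class}, which determines the genuine pro-$p$ Iwahori Hecke algebra, its simple modules and the spherical Hecke algebras. The $(\varphi,\Gamma)$-module of a supersingular representation is then brought into a normal form. Surjectivity comes from a reduction of exponents, case by case. Injectivity needs two further steps: Colmez's construction $\varprojlim_\psi D^\sharp$ recovers $\pi|_P$ from $\bV(\pi)$, and a result of \cite{W_class} recovers $\pi$ from $\pi|_P$.

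Our goal is to prove Theorem \ref{main} without these tools. We use no result of \cite{W_class} or \cite{W}, and we assume neither admissibility nor a central character.

\subsection{Results}
Let $\Pi\in\wt G$ be a lift of $\begin{mat}0&1\\p&0\end{mat}$. A \emph{marking} of a genuine representation is an eigenvector $v$ of $\Pi^4$ such that $v$ and $\Pi v$ are highest weight vectors of irreducible representations of $\GL_2(\bZ_p)$. Its \emph{parameter} $(r,r',a,z)$ records the dimensions $r+1$ and $r'+1$ of these two representations, the exponent $a$ by which $\begin{mat}\bZ_p^\times&0\\0&1\end{mat}$ acts on $v$, and the eigenvalue $z$. One always has $r+r'\equiv\frac{p-1}2\bmod p-1$.

Working on the Bruhat--Tits tree, we show that the universal representation with a marking of given parameter is irreducible, and that these representations make up the set (a) (Theorem \ref{classification}).

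On the Galois side, let $\xi$ be a suitable character of inertia of order $2(p^2-1)$. A \emph{label} of a four-dimensional $\rho$ is a pair $(h,d)$, where $h$ is odd, $\xi^h$ occurs in $\rho$, and $d=(\det\rho)(p)$. The set (b) consists of the representations that have a label, and a label determines the representation (Lemma \ref{labels}). Proposition \ref{image} shows that $\bV$ turns the parameter $(r,r',a,z)$ into the label
\[
h=\frac{r+pr'}{(p-1)/2}+2(p+1)(a-1),\qquad d=-(r!\,r'!)^2z.
\]
By uniqueness of base-$p$ expansions, this is a bijection from parameters to labels. Replacing $v$ by $\Pi v$ multiplies $h$ by $p$. These two remarks give injectivity and surjectivity together.

Besides the definitions of $\wt G$ and $\bV$, the proof takes for granted only standard facts, each stated where it is needed. They are the mod-$p$ representation theory of $\GL_2(\bF_p)$, the admissibility of quotients of admissible representations, Fontaine's equivalence, and the description of irreducible mod-$p$ representations of $\GQp$ as induced representations.

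\subsection{Sources of the arguments}
The classification reproved here is due to Witthaus, who also works with the relations (\ref{cycle}) and the resulting decomposition, following lectures of Herzig. Modules of this kind appear earlier in work of Emerton \cite{Em_coh} and of Gro\ss e-Kl\"onne \cite{GK}. The latter matches supersingular Hecke modules for $\GL_n(\bQ_p)$ with Galois representations through a similar digit expansion. Our construction of representations is an instance of Pa\v sk\=unas's coefficient systems \cite{Pa_coeff}, and our use of the operator $U$ comes from \cite[\S\S3--4]{Pa_Borel}. Lemmas \ref{PS} and \ref{finite} are analogues of \cite[Theorem 30 and Proposition 32]{BL}. Enlarging the coefficient field to obtain a central character is an idea of Berger \cite{Be_central}, and the use of a root of $X$ follows \cite{Be_Borel}. The leading term of $\varphi$ in Proposition \ref{image} is computed as in \cite[Proposition 3.2.4.2]{BHHMS} and \cite[\S4.2]{W}.

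\subsection{Conventions and notations}
Let $p$ and $k\subset\Fpbar$ be as in Theorem \ref{main}, and put $\delta=\frac{p-1}2$. Inside $G$ we have the upper triangular Borel subgroup $B=TN$, the center $Z$, the group $K=\GL_2(\bZ_p)$, its upper Iwahori subgroup $I$ and the pro-$p$ Iwahori subgroup $I_1$. We write
\begin{gather*}
P=\begin{mat}\bQ_p^\times&\bQ_p\\0&1\end{mat},\quad
\Gamma=\begin{mat}\bZ_p^\times&0\\0&1\end{mat},\quad
F=\begin{mat}p&0\\0&1\end{mat},\quad
s=\begin{mat}0&1\\1&0\end{mat},\\
u(x)=\begin{mat}1&x\\0&1\end{mat},\qquad X=u(1)-1.
\end{gather*}
In characteristic $p$ we have $FX=X^pF$ and $X^{p-1}=\sum_{j=0}^{p-1}u(j)$.

All representations are smooth. Hence $X$ acts locally nilpotently, and a non-zero representation of a pro-$p$ group has non-zero invariants. The kernel $M[X]$ of $X$ on an $X$-stable subspace $M$ is called its socle. A non-zero cyclic module has a one-dimensional socle, and a sum of submodules is direct as soon as the sum of their socles is.

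Class field theory sends $p$ to a geometric Frobenius. The mod-$p$ cyclotomic character $\omega$ is then reduction modulo $p$ on $\bZ_p^\times\cong\Gamma$.

\section{Genuine representations}

In this section we construct the supersingular representations and show that there are no others. It is convenient to allow as coefficients any field $E\supset k$.

\subsection{Recollection}
The group $\wt G=G\times\mu_2$ is the central extension of $G$ by $\mu_2=\{\pm1\}$ with cocycle
\[
(g_1,g_2)\mapsto\bigl(\mathfrak c(g_1g_2)/\mathfrak c(g_1),\ \det(g_1)\mathfrak c(g_1g_2)/\mathfrak c(g_2)\bigr).
\]
Here $(-,-)$ is the quadratic Hilbert symbol, and $\mathfrak c(g)$ is the first non-zero entry in the bottom row of $g$. A tilde denotes preimages in $\wt G$. A representation is \emph{genuine} if $-1\in\mu_2$ acts by $-1$. A \emph{principal series} is a representation $\Ind_{\wt B}^{\wt G}\tau$, where $\tau$ is an irreducible genuine representation of $\wt T$. An irreducible genuine representation is \emph{supersingular} if it is not a subquotient of a principal series.

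We need only two properties of $\wt G$. First, $g\mapsto(g,1)$ is a splitting over $P$, and there is a splitting over $K$ that agrees with it on $K\cap P$ \cite[p.~43]{KP}. We use these to regard $P$ and $K$ as subgroups of $\wt G$. Second, one reads off from the cocycle that a lift $\tilde\beta$ of a scalar matrix $\beta$ satisfies
\begin{equation}\label{commutator}
\tilde\beta g\tilde\beta^{-1}=(\beta,\det g)\,g\qquad(g\in\wt G).
\end{equation}
In particular $\wt Z$ centralizes $N$ and $I_1$, and the commutator of $\diag(\alpha,\beta)\in K$ with $F$ is $(\beta,p)=\omega(\beta)^\delta$.

Put $\Pi=sF\in\wt G$, so that $F=s\Pi$. Then $\Pi^2$ lifts the scalar $p$, and $\Pi^4$ is central. The element $\Pi$ normalizes $\wt I$, hence also its unique Sylow pro-$p$ subgroup $I_1$.

Let $o$ be the vertex of the Bruhat--Tits tree with stabilizer $\wt K\wt Z$. The edge joining $o$ to $\Pi o=F^{-1}o$ is fixed by $I$ and flipped by $\Pi$. Removing it leaves two half-trees. The one containing $o$ has the vertices $u(x)F^no$ with $x\in\bZ_p$ and $n\geq0$, and its translates by negative powers of $F$ exhaust the tree. Hence, if a $\wt K\wt Z$-stable subspace $\Sigma$ generates a representation $\pi$ of $\wt G$, then $\Sigma^+:=\sum_{n\geq0}E[X]F^n\Sigma$ is $I$-stable and
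\begin{equation}\label{halftree}
\pi=\bigcup_{n\geq0}F^{-n}\Sigma^+=\Sigma^++\Pi\Sigma^+.
\end{equation}

\subsection{Weight vectors}
Let $\pi$ be a genuine $E$-representation of $\wt G$. A vector $v\in\pi^{I_1}$ has \emph{type} $(a,b)\in(\bZ/(p-1))^2$ if each $\diag(\alpha,\beta)\in K$ acts on it by $\omega(\alpha)^a\omega(\beta)^b$. Every $I$-stable subspace of $\pi^{I_1}$ is spanned by vectors having a type. By the commutator relation above, the types of $v,\Pi v,\Pi^2v,\Pi^3v$ are
\begin{equation}\label{types}
(a,b),\quad(b+\delta,a),\quad(a+\delta,b+\delta),\quad(b,a+\delta).
\end{equation}
They are pairwise distinct, since each step changes the sum of the entries by $\delta$, and two steps change the first entry by $\delta$.

The irreducible $E$-representations of $K$ are the $\sigma_{r,b}\otimes_{\bF_p}E$, where $\sigma_{r,b}=\Sym^r(\bF_p\mathsf x\oplus\bF_p\mathsf y)\otimes\det^b$ and $0\leq r\leq p-1$. Their $I_1$-invariants are spanned by $\mathsf x^r$. We call $v\in\pi^{I_1}$ a \emph{weight vector of degree $r$} if $E[K]v\cong\sigma_{r,b}\otimes E$ for some $b$. It then has type $(b+r,b)$. From $s\mathsf x^r=(-1)^b\mathsf y^r$ and $X^r\mathsf y^r=r!\,\mathsf x^r$ we get
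\begin{equation}\label{weight}
E[K]v=E[X]sv,\qquad X^rsv=(-1)^br!\,v.
\end{equation}
Since $\Pi^2$ normalizes $\wt K$, the vector $\Pi^2v$ is again a weight vector of degree $r$.

We consider the operator $U=X^{p-1}F=X^{p-1}s\Pi$.

\begin{lem}\label{dichotomy}
Let $0\neq v\in\pi^{I_1}$ have a type. If $Uv\neq0$, then $Uv$ is a weight vector. If $Uv=0$, then $\Pi v$ is a weight vector.
\end{lem}

\begin{proof}
Let $\chi$ be the character by which $I$ acts on $\Pi v$. There is a surjection $\Ind_I^K\chi\to E[K]\Pi v$ sending the canonical generator $\phi$ to $\Pi v$, and hence $X^{p-1}s\phi$ to $Uv$. The representation $\Ind_I^K\chi$ has length two and has an irreducible quotient of dimension at most $p-1$, see \cite[\S2]{BP}. The vector $X^{p-1}s\phi=\sum_ju(j)s\phi$ is non-zero, is fixed by $I_1$, and maps to zero in that quotient. So it generates an irreducible subrepresentation with irreducible quotient. Both assertions follow.
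\end{proof}

Thus $U$ preserves $\pi^{I_1}$, where it equals $\sum_{x\in\bZ_p/p\bZ_p}u(x)F$. This expression shows that, as operators on $\pi^{I_1}$,
\begin{equation}\label{U_comm}
gUg^{-1}=[g,F]\,U\qquad(g\in\Gamma\wt Z),
\end{equation}
where the commutator $[g,F]$ lies in $\mu_2$ and is trivial for $g\in\Gamma$.

\subsection{The universal marked representation}

\begin{definition}
A \emph{marking} of $\pi$ is a vector $v$ such that $v$ and $\Pi v$ are weight vectors and $\Pi^4v=zv$ for some $z\in E^\times$. Its \emph{parameter} is $(r,r',a,z)$, where $r$ and $r'$ are the degrees of $v$ and $\Pi v$, and $(a,a-r)$ is the type of $v$.
\end{definition}

By (\ref{types}), the parameter belongs to
\[
\mathcal P(E)=\left\{(r,r',a,z):\begin{array}{l}0\leq r,r'\leq p-1,\quad r+r'\equiv\delta\bmod p-1,\\ a\in\bZ/(p-1),\quad z\in E^\times\end{array}\right\},
\]
and $\Pi v$ is a marking with parameter
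\begin{equation}\label{rotation}
(r',r,a+r',z).
\end{equation}

Fix $(r,r',a)$ as above, and let $Q$ be a $k$-vector space with an automorphism $z$. The case of interest is $Q=E$; the general case is used once, to produce a central character. Extend $\sigma=\sigma_{r,a-r}\otimes_{\bF_p}Q$ and $\sigma'=\sigma_{r',a}\otimes_{\bF_p}Q$ to genuine representations of $\mathcal K=\wt K\langle\Pi^4\rangle$ by letting $\Pi^4$ act as $z$. For $t\in Q$ put $w_t=\mathsf x^r\otimes t\in\sigma$ and $w'_t=\mathsf x^{r'}\otimes t\in\sigma'$. Define
\[
\pi(r,r',a;Q)=\cInd_{\mathcal K}^{\wt G}(\sigma\oplus\sigma')/R,
\]
where $R$ is the subrepresentation generated by the vectors $\Pi w_t-w'_t$ for $t\in Q$.

\begin{lem}\label{nonzero}
If $t\neq0$, then $w_t\notin R$.
\end{lem}

\begin{proof}
Both $\Pi w_t$ and $w'_t$ have type $(a+r',a)$. So the generators of $R$ form a subspace stable under $\mathcal I=\wt I\langle\Pi^4\rangle$, and every element of $R$ is a finite sum $\sum_gg(\Pi w_{t_g}-w'_{t_g})$ over representatives $g$ of $\wt G/\mathcal I$.

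Form the graph whose vertices are the summands $g\sigma$ and $g\sigma'$ of the compact induction, with one edge from $g\Pi\sigma$ to $g\sigma'$ for each coset $g\mathcal I$. Sending $g\sigma$ and $g\sigma'$ to $go$ maps this graph to the Bruhat--Tits tree. The map is bijective on the edges at each vertex, because $\mathcal K/\mathcal I=K/I$ and $\Pi$ normalizes $\mathcal I$. Hence the graph has no cycles. For a non-zero element of $R$, the edges with $t_g\neq0$ therefore form a finite forest with at least two leaves. The element has a non-zero component at each leaf, whereas $w_t$ has only one non-zero component.
\end{proof}

For $\lambda=(r,r',a,z)\in\mathcal P(E)$, put $\pi(\lambda)=\pi(r,r',a;E)$, with $z$ acting on $E$ by multiplication. By the lemma, the image $v$ of $w_1$ is a marking of $\pi(\lambda)$ with parameter $\lambda$, and it generates $\pi(\lambda)$. By Frobenius reciprocity, any marking with parameter $\lambda$ of any genuine representation is the image of $v$ under a $\wt G$-equivariant map.

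For $i\in\bZ$, put $v_i=\Pi^iv$, so that $v_{i+4}=zv_i$. This is a weight vector, whose degree $r_i$ is $r$ for even $i$ and $r'$ for odd $i$. As $Fv_{i-1}=sv_i$, equation (\ref{weight}) reads
\begin{equation}\label{cycle}
E[K]v_i=E[X]Fv_{i-1},\qquad X^{r_i}Fv_{i-1}=c_iv_i,
\end{equation}
with $c_i=\pm r_i!$. The second entries in (\ref{types}) have even sum, so $c_1c_2c_3c_4=(r!\,r'!)^2$. The subspace $\Sigma=\sum_iE[K]v_i$ is $\wt K\wt Z$-stable and generates $\pi(\lambda)$.

\begin{prop}\label{structure}
Put $M_i=\sum_{n\geq0}E[X]F^nv_{i-n}$, which depends only on $i$ modulo $4$.
\begin{enumerate}
\item[{\rm (i)}] The space $M_i$ is $\Gamma$-stable, $FM_{i-1}\subset M_i$, $M_i[X]=Ev_i$ and $XM_i=M_i$.
\item[{\rm (ii)}] We have $\Sigma^+=M_0\oplus M_1\oplus M_2\oplus M_3$.
\item[{\rm (iii)}] The representation $\pi(\lambda)$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
The first two claims of (i) are clear. By (\ref{cycle}),
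\[
c_{i-n}F^nv_{i-n}=X^{p^nr_{i-n}}F^{n+1}v_{i-n-1}.
\]
So $M_i$ is an increasing union of cyclic modules containing $v_i$, and its socle is $Ev_i$. Since $r$ and $r'$ are not both zero, the same formula gives $XM_i=M_i$.

The first half of (\ref{cycle}) gives $\Sigma^+=\sum_iM_i$. The sum is direct because $v_0,\dots,v_3$ have distinct types. This proves (ii).

By (\ref{halftree}), a non-zero subrepresentation of $\pi(\lambda)$ meets $\Sigma^+$ non-trivially, hence also its socle $\bigoplus_{i=0}^3Ev_i$. As the types are distinct, it contains some $v_i$, and $v_i$ generates $\pi(\lambda)$.
\end{proof}

\subsection{Principal series}
Let $\tau$ be a genuine $k$-representation of $\wt T=\Gamma\wt Z\rtimes F^{\bZ}$ that is trivial on $T\cap I_1$. Inflate it to $s\wt Bs$ and put $J(\tau)=\Ind_{s\wt Bs}^{\wt G}\tau$. Every irreducible representation of $\wt T$ is trivial on the normal pro-$p$ subgroup $T\cap I_1$. It is also finite dimensional by the Nullstellensatz, since $F^2$ and $\Pi^4$ generate a central subgroup of finite index in $\wt T/(T\cap I_1)$. Translating by $s$, we see that the principal series are the $J(\tau)$ with $\tau$ irreducible.

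Let $C\subset J(\tau)$ be the space of functions vanishing at $s$, so that $J(\tau)=C+sC$. Evaluation at $u(x)$ identifies $C$ with the locally constant, compactly supported functions $\bQ_p\to\tau$. On these, $N$ acts by translations and $(Ff)(x)=F\cdot f(x/p)$. For $t\in\tau$, let $f_t\in C$ be equal to $t$ on $\bZ_p$ and to zero elsewhere. The $f_t$ generate $C$ under $P$, and hence $J(\tau)$ under $\wt G$. They are fixed by $I_1$, by the Iwahori decomposition, and they satisfy
\begin{equation}\label{f_t}
gf_t=f_{gt}\quad(g\in\Gamma\wt Z),\qquad Uf_t=f_{Ft}.
\end{equation}

\begin{lem}\label{PS}
\begin{enumerate}
\item[{\rm (i)}] Let $\pi$ be a genuine representation of $\wt G$, and let $\Phi\colon\tau\to\pi^{I_1}$ be a $\Gamma\wt Z$-equivariant linear map with $\Phi(Ft)=U\Phi(t)$. Then there is a $\wt G$-equivariant map $J(\tau)\to\pi$ sending $f_t$ to $\Phi(t)$.
\item[{\rm (ii)}] Every non-zero subrepresentation $W\subset J(\tau)$ contains some $f_t$ with $t\neq0$.
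\item[{\rm (iii)}] The representation $J(\tau)$ is irreducible if and only if $\tau$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\wt I\wt Z=I_1\Gamma\wt Z$ act on $\tau$ with $I_1$ acting trivially, and write $[t]$ for the image of $t$ in $\cInd_{\wt I\wt Z}^{\wt G}\tau$. Let $J'$ be the quotient of this representation by the $\wt G$-translates of the relations $[Ft]=\sum_{j=0}^{p-1}u(j)F[t]$. Both $\Phi$ and $t\mapsto f_t$ extend to $J'$. It therefore suffices to show that the surjection $J'\to J(\tau)$ is injective.

The cosets $g\wt I\wt Z$ correspond to the oriented edges $e=(g\Pi o,go)$ of the tree. Let $\tau_e$ be the image of $g[\tau]$ in $J'$. Since $F\tau=\tau$, the relations give $\tau_e\subset\sum\tau_{e'}$, where $e'$ runs over the $p$ edges that continue $e$ without backtracking. By iterating, we can write any given element of $J'$ as a sum of elements of spaces $\tau_e$, where the edges $e$ point away from $o$ and all lie at the same distance from $o$. Each $\tau_e$ injects into $J(\tau)$. Identify $sBs\backslash G$ with the set $\mathbf P^1(\bQ_p)$ of ends of the tree by $g\mapsto g^{-1}\cdot0$. Then the image of $\tau_e$ consists of functions supported on the ends beyond $e$. For the edges just described, these sets of ends are disjoint. This proves injectivity.

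(ii) Suppose that $N$ acts trivially on $W$. Then the kernel of the action of $\wt G$ is a normal subgroup whose image in $G$ contains $\SL_2(\bQ_p)$. So it contains a lift of $\diag(\beta^{-1},\beta)$ for a non-square unit $\beta$, and also the commutator $-1\in\mu_2$ of that lift with $F$. This is impossible, as $W$ is genuine. Hence $W$ contains a non-zero vector of the form $(u(x)-1)f$, and such a vector lies in $C$. A power of $F$ moves its support into $\bZ_p$. A suitable power of $X$ then gives a non-zero vector killed by $X$, which is some $f_t$.

(iii) Let $\tau$ be irreducible and $W\neq0$. By (ii) and (\ref{f_t}), the space $\{t:f_t\in W\}$ is non-zero and stable under $\Gamma\wt Z$ and $F$. Being finite dimensional, it is $\wt T$-stable and so equals $\tau$. Thus $W=J(\tau)$. Conversely, if $0\neq\tau'\subsetneq\tau$, then $0\neq J(\tau')\subsetneq J(\tau)$.
\end{proof}

\subsection{Classification}
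The next lemma is obvious for admissible representations. Its only purpose is to avoid that hypothesis.

\begin{lem}\label{finite}
Let $\pi$ be an irreducible genuine $E$-representation on which $\Pi^4$ acts by a scalar, and let $v\in\pi$ be a weight vector. Then the $\Gamma\wt Z$-stable space $\tau(v)=E[U]v+E[U]\Pi^2v\subset\pi^{I_1}$ is finite dimensional.
\end{lem}

\begin{proof}
Suppose not. Then the $U^nv$ are linearly independent. So are the vectors $U^n\Pi^{2j}v=\pm\Pi^{2j}U^nv$ for $n\geq0$ and $j\in\{0,1\}$, because the first entry of the type detects $j$. They form a basis of $\tau(v)$, and they are weight vectors by Lemma \ref{dichotomy}. In particular, $U$ is injective on $\tau(v)$ and $\tau(Uv)\subsetneq\tau(v)$.

Take $\Sigma=E[K]v+E[K]\Pi^2v$. Then $\Sigma^+$ is the sum of the modules $E[X]F^nE[K]\Pi^{2j}v$. Each is cyclic by (\ref{weight}) and contains $U^n\Pi^{2j}v$, which therefore spans its socle. So the sum is direct and $(\Sigma^+)^{I_1}=\tau(v)$.

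The space $\tau(v)\cap\Pi\tau(v)$ is stable under $I$ and $\Pi$. If it were non-zero, then by (\ref{types}) it would contain some $w\neq0$ of type $(a,b)$ with $a\neq b$. Such a $w$ is a combination of weight vectors of type $(a,b)$, and these have degree less than $p-1$. Hence $U\Pi^{-1}w=X^{p-1}sw=0$, contradicting the injectivity of $U$ on $\tau(v)$.

So $\Sigma^+\cap\Pi\Sigma^+$ has no $I_1$-invariants and is zero. Now (\ref{halftree}) gives $\pi^{I_1}=\tau(v)\oplus\Pi\tau(v)$. The same equality holds with $Uv$ in place of $v$, which is absurd since $\tau(Uv)\subsetneq\tau(v)$.
\end{proof}

\begin{thm}\label{classification}
Up to isomorphism, the absolutely irreducible genuine supersingular $k$-representations of $\wt G$ are the $\pi(\lambda)$ with $\lambda\in\mathcal P(k)$. They are admissible.
\end{thm}

\begin{proof}
The construction of $\pi(\lambda)$ commutes with extension of scalars, so $\pi(\lambda)$ is absolutely irreducible by Proposition \ref{structure}. By (\ref{halftree}), it is a quotient of the $I_1$-representation $\Sigma^+\oplus\Pi\Sigma^+$, which has finite dimensional invariants and is thus admissible. Quotients of admissible representations of $p$-adic analytic groups are admissible \cite[\S2.2]{Em_ord}, so $\pi(\lambda)$ is admissible.

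If $\pi(\lambda)$ were a subquotient of a principal series, it would be one, by Lemma \ref{PS} (iii). It would then carry a non-zero $N$-invariant linear form $\ell$. But each $\ell\circ F^{-n}$ is $N$-invariant and so vanishes on $\Sigma^+=X\Sigma^+$, whence $\ell=0$ by (\ref{halftree}). Thus $\pi(\lambda)$ is supersingular.

Conversely, let $\pi$ be absolutely irreducible, genuine and supersingular. Let $z$ be the image of $\Pi^4$ in the division algebra $\End_{k[\wt G]}(\pi)$, and view $\pi$ as a representation over the subfield $E=k(z)$. It contains an irreducible $K$-representation, hence a weight vector $v$. By Lemma \ref{finite}, the operator $U$ is bijective on $\tau=U^n\tau(v)$ for large $n$. By (\ref{U_comm}), letting $F$ act as $U$ extends the action of $\Gamma\wt Z$ on $\tau$ to $\wt T$. Parts (i) and (ii) of Lemma \ref{PS} give an injection $J(\tau)\to\pi$. If $\tau$ were non-zero, this would be an isomorphism, and $\pi$ would be a principal series by part (iii). Hence $U^nv=0$. By Lemma \ref{dichotomy}, the last non-zero term of $v,Uv,U^2v,\dots$ is a marking. If $\lambda=(r,r',a,z)\in\mathcal P(E)$ is its parameter, we get a non-zero map $\pi(\lambda)\to\pi$. It is an isomorphism, since both sides are irreducible.

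It remains to show that $E=k$. Put $A=k[z,z^{-1}]\subset E$. The surjection $\pi(r,r',a;E)\to\pi(r,r',a;E/A)$ kills the class of $w_1$, and its source is irreducible over $k$. So its target is zero, and $E=A$ by Lemma \ref{nonzero}. Hence $z$ is algebraic over $k$. Finally, $E\otimes_k\Fpbar$ embeds into the division algebra of endomorphisms of $\pi\otimes_k\Fpbar$, which forces $E=k$.
\end{proof}

\section{Galois representations and $(\varphi,\Gamma)$-modules}

In this section we describe the set (b) of Theorem \ref{main} by two invariants, and we explain how to read them off from a $(\varphi,\Gamma)$-module.

\subsection{Fontaine's equivalence}
We use the following facts from \cite{Fontaine}. Put $L=\bF_p((X))$, and let $\varphi$ be the $p$-th power map of a separable closure $\Lsep\supset\Fpbar$. The group $\GQp$ acts on $\Lsep$. Its action on $\Fpbar$ is the usual one, with kernel the inertia group $\mathscr I$. Its action on $L$ is given by $g(X)=(1+X)^{\chi_{\rm cyc}(g)}-1$, and the kernel of the cyclotomic character $\chi_{\rm cyc}\colon\GQp\to\Gamma$ is identified with $\Gal(\Lsep/L)$. The functor
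\[
D\mapsto\mathscr V(D)=(D\otimes_L\Lsep)^{\varphi=1}
\]
is a tensor equivalence from \'etale $(\varphi,\Gamma)$-modules over $k((X))$ to finite dimensional $k$-representations of $\GQp$, and
\begin{equation}\label{comparison}
\mathscr V(D)\otimes_{\bF_p}\Lsep=D\otimes_L\Lsep.
\end{equation}
The module attached to a character $\chi$ has a basis vector on which $\varphi$ acts by $\chi(p)$. So for any basis vector $\eta$ of that module, $\chi(p)$ is the leading coefficient of the Laurent series $\varphi(\eta)/\eta$.

We write $e\sim e'$ if $e\in(1+X\kX)e'$.

\subsection{Twist-invariant Galois representations}
Choose $Y\in\Lsep$ with $Y^{2p+2}=X$. The group $1+X\bF_p\llbracket X\rrbracket$ is $(2p+2)$-divisible, so for $g\in\mathscr I$ we have
\[
g(Y)\in\xi(g)\,Y\,(1+X\bF_p\llbracket X\rrbracket)
\]
with a unique $\xi(g)\in\Fpbar^\times$. This defines a character $\xi$ of $\mathscr I$ with $\xi^{2p+2}=\omega$. Its image contains all $(2p+2)$-th roots of unity, because $Y$ has degree $2p+2$ over $L\Fpbar$. Hence $\xi$ has order $2(p^2-1)$. Since tame inertia is procyclic, a character $\theta\colon\mathscr I\to\Fpbar^\times$ satisfies
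\begin{equation}\label{odd}
\theta^{p^2}=\theta\omega^\delta\quad\Longleftrightarrow\quad\theta=\xi^h\text{ with $h$ odd.}
\end{equation}

We say that $\theta$ \emph{occurs} in a $k$-representation $\rho$ of $\GQp$ if it is a constituent of $(\rho\otimes_k\Fpbar)|_{\mathscr I}$. Conjugation by Frobenius shows that $\theta^p$ then occurs too. If $\rho$ is absolutely irreducible of dimension four, then $\rho\otimes_k\Fpbar$ is induced from a character of the absolute Galois group of the unramified quartic extension $\bQ_{p^4}$, and exactly four distinct characters $\theta,\theta^p,\theta^{p^2},\theta^{p^3}$ occur \cite[Corollary 2.1.5]{Be_Borel}.

\begin{definition}
A \emph{label} of a four-dimensional $k$-representation $\rho$ is a pair $(h,d)$, where $h\in\bZ/2(p^2-1)$ is odd, $\xi^h$ occurs in $\rho$, and $d=(\det\rho)(p)\in k^\times$.
\end{definition}

\begin{lem}\label{labels}
Let $\rho$ be a four-dimensional $k$-representation of $\GQp$.
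\begin{enumerate}
\item[{\rm (i)}] If $\rho$ has a label $(h,d)$, then $\rho$ is absolutely irreducible, its labels are the pairs $(p^jh,d)$, and $(h,d)$ determines $\rho$ up to isomorphism.
\item[{\rm (ii)}] The representation $\rho$ has a label if and only if it lies in the set {\rm (b)}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\theta=\xi^h$. By (\ref{odd}) we have $\theta^{p^4}=\theta\neq\theta^{p^2}$, so the Frobenius orbit of $\theta$ has four elements. An irreducible constituent of $\rho\otimes_k\Fpbar$ containing one of them contains all four. This proves the first two claims. Two representations with label $(h,d)$ are induced, over $\Fpbar$, from characters extending $\theta$. So they differ by a twist by an unramified character $\mu$ of $\GQp$. Comparing determinants gives $\mu^4=\mathbf 1$, so the two inducing characters coincide. The isomorphism descends to $k$ by the Noether--Deuring theorem.

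(ii) A quadratic character restricts to $\mathbf 1$ or $\omega^\delta$ on $\mathscr I$. So by (\ref{odd}), twisting by it turns the label $(h,d)$ into $(h,d)$ or $(p^2h,d)$. By (i), a representation with a label thus lies in (b). Conversely, let $\rho$ lie in (b), and let $\theta$ occur in it. Then $\theta\omega^\delta=\theta^{p^j}$ for some $j\in\{1,2,3\}$. It follows that $\theta^{p^{2j}}=\theta$, so $j=2$. Now (\ref{odd}) provides a label.
\end{proof}

\subsection{Calculating labels}

\begin{lem}\label{read_off}
Let $D$ be an \'etale $(\varphi,\Gamma)$-module over $k((X))$ with a basis of the form $e,\varphi e,\varphi^2e,\varphi^3e$. Suppose that, for some $c\in k^\times$, some odd $m$ and some $b\in\bZ/(p-1)$,
\[
\varphi^4e\sim c^{-1}X^{(p^2+1)\delta m}e,\qquad\gamma e\sim\omega(\gamma)^{-b}e\quad(\gamma\in\Gamma).
\]
Then the dual $\mathscr V(D)^\vee$ has the label $(h,-c)$, where $h=m+2(p+1)b$.
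\end{lem}

\begin{proof}
Let $\nu\in1+X\kX$ be the factor implicit in the first relation. After multiplying $e$ by $\prod_{n\geq0}\varphi^{4n}(\nu)$, we may assume that $\nu=1$. Then $\varphi$ multiplies $e\wedge\varphi e\wedge\varphi^2e\wedge\varphi^3e$ by $-c^{-1}$ times a power of $X$. Hence $(\det\mathscr V(D))(p)=-c^{-1}$.

Put $y=e\otimes Y^{-m}\in D\otimes_L\Lsep$. As $X^{(p^2+1)\delta}=Y^{p^4-1}$, we have $\varphi^4y=c^{-1}y$. So $y$ is fixed by a power of $\varphi$, and $y\in\mathscr V(D)\otimes_{\bF_p}\Fpbar$ by (\ref{comparison}). For $g\in\mathscr I$ we have $g(y)=\xi(g)^{-h}\nu_gy$ with $\nu_g\in1+X\kX$. Some power of $\varphi$ fixes $y$, $g(y)$ and $\xi(g)$. It then fixes $\nu_g$, so $\nu_g=1$.

Thus $\mathscr I$ acts on $y$ by $\xi^{-h}$. The space $\mathscr V(D)\otimes_{\bF_p}\Fpbar$ is a direct sum of Frobenius twists of $\mathscr V(D)\otimes_k\Fpbar$. So some $\xi^{-p^jh}$ occurs in $\mathscr V(D)$, and hence $\xi^{-h}$ does. It remains to dualize.
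\end{proof}

\section{Images of the supersingular representations}

In this last section we compute the label of $\bV(\pi(\lambda))$ and deduce Theorem \ref{main}.

\subsection{The functor}
We recall the definition of $\bV$ from \cite[\S2]{Breuil_phi}, normalized as in \cite[\S4.1]{W}. For a $k$-representation $\pi$ of $P$, let $\mathcal M(\pi)$ be the directed set of finitely generated $\kX[F,\Gamma]$-submodules $M\subset\pi$ with $M[X]$ finite dimensional. The dual $M^\vee=\Hom_k(M,k)$ is a $\kX$-module by $Xf=f\circ X$, and $\Gamma$ acts on it by $\gamma f=f\circ\gamma^{-1}$. The space $M^\vee[1/X]$ is an \'etale $(\varphi,\Gamma)$-module, whose operator $\varphi$ is defined by the identity
\begin{equation}\label{phi}
f=\sum_{j=0}^{p-1}(1+X)^j\,\varphi\Bigl(\bigl((1+X)^{-j}f\bigr)\circ F\Bigr)\qquad(f\in M^\vee).
\end{equation}
One sets $\bV(\pi)=\varinjlim_{M\in\mathcal M(\pi)}\mathscr V(M^\vee[1/X])^\vee$. For a representation of $\wt G$, one first restricts to $P$.

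\subsection{From parameters to labels}
For $\lambda=(r,r',a,z)\in\mathcal P(k)$ we have $r+pr'\equiv r+r'\equiv\delta\bmod2\delta$. So $m=(r+pr')/\delta$ is an odd integer. Define
\[
\Lambda(\lambda)=\bigl(m+2(p+1)(a-1),\ -(r!\,r'!)^2z\bigr)\in\bZ/2(p^2-1)\times k^\times.
\]

\begin{prop}\label{image}
The representation $\bV(\pi(\lambda))$ is four-dimensional and has the label $\Lambda(\lambda)$.
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{structure}, which shows that $\Sigma^+\in\mathcal M(\pi(\lambda))$. Let $M\supset\Sigma^+$ be another element of this set. By smoothness, $M$ is finitely generated over $\kX[F]$, and by (\ref{halftree}) a power of $F$ maps the generators into $\Sigma^+$. So $M/\Sigma^+$ is finite dimensional, and $M^\vee[1/X]=(\Sigma^+)^\vee[1/X]$. Hence $\bV(\pi(\lambda))=\mathscr V(D)^\vee$ with $D=\bigoplus_{i=0}^3M_i^\vee[1/X]$.

Choose $f_i\in M_i^\vee$ with $f_i(v_i)=1$ and $f_{i+4}=z^{-1}f_i$. Since $M_i$ is $X$-divisible with socle $kv_i$, the module $M_i^\vee$ is free over $\kX$ with basis $f_i$. An element $f\in M_i^\vee$ with $f(v_i)\neq0$ satisfies $f\sim f(v_i)f_i$. In particular, $\gamma f_0\sim\omega(\gamma)^{-a}f_0$.

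Apply (\ref{phi}) to $f=X^{r_i}f_i$. Each of the forms $((1+X)^{-j}f)\circ F$ lies in $M_{i-1}^\vee$, and it takes the value $c_i$ at $v_{i-1}$ by (\ref{cycle}). So its image under $\varphi$ lies in $c_i(1+X^p\kX)\varphi(f_{i-1})$. As $\sum_j(1+X)^j=X^{p-1}$, we obtain $X^{r_i}f_i\sim c_iX^{p-1}\varphi(f_{i-1})$. In terms of $e_i=Xf_i$, we have shown that
\[
\varphi(e_{i-1})\sim c_i^{-1}X^{r_i}e_i,\qquad\gamma e_0\sim\omega(\gamma)^{1-a}e_0.
\]
So $e_0,\varphi e_0,\varphi^2e_0,\varphi^3e_0$ is a basis of $D$, and
\[
\varphi^4e_0\sim(c_1c_2c_3c_4)^{-1}X^{p^3r'+p^2r+pr'+r}e_4=\bigl((r!\,r'!)^2z\bigr)^{-1}X^{(p^2+1)\delta m}e_0.
\]
Now apply Lemma \ref{read_off} with $b=a-1$.
\end{proof}

\begin{lem}\label{digits}
The map $\Lambda$ is a bijection from $\mathcal P(k)$ onto the set of pairs $(h,d)$ with $h\in\bZ/2(p^2-1)$ odd and $d\in k^\times$. It carries the operation {\rm (\ref{rotation})} to $(h,d)\mapsto(ph,d)$.
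\end{lem}

\begin{proof}
Each integer between $0$ and $p^2-1=(2p+2)\delta$ is uniquely of the form $r+pr'$ with $0\leq r,r'\leq p-1$. It is an odd multiple of $\delta$ exactly when $r+r'\equiv\delta\bmod p-1$. So $m$ runs once through the odd classes modulo $2(p+1)$. Given $m$, varying $a$ produces each lift of this class modulo $2(p^2-1)$ once, and varying $z$ produces each $d$ once.

For the second claim, put $m'=(r'+pr)/\delta$. Then $pm=m'+2(p+1)r'$, and so
\[
p\bigl(m+2(p+1)(a-1)\bigr)\equiv m'+2(p+1)(a+r'-1)\bmod2(p^2-1).\qedhere
\]
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{classification}, the set (a) consists of the $\pi(\lambda)$ with $\lambda\in\mathcal P(k)$. By Proposition \ref{image} and Lemma \ref{labels}, the functor $\bV$ maps it into (b).

Let $\rho$ lie in (b). It has a label, which equals $\Lambda(\lambda)$ for some $\lambda$ by Lemma \ref{digits}. A label determines the representation, so $\rho\cong\bV(\pi(\lambda))$.

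Suppose that $\bV(\pi(\lambda))\cong\bV(\pi(\lambda'))$, and write $\Lambda(\lambda)=(h,d)$. By Lemma \ref{labels} we have $\Lambda(\lambda')=(p^jh,d)$ for some $j\geq0$. By Lemma \ref{digits}, this says that $\lambda'$ is the parameter of the marking $\Pi^jv$ of $\pi(\lambda)$. So there is a non-zero map $\pi(\lambda')\to\pi(\lambda)$, and it is an isomorphism since both sides are irreducible.
\end{proof}

\begin{remark}
The proof shows that both sets have $\frac14(p^2-1)(|k|-1)$ elements. For $r<\delta$ one finds $m=p-2r$, and for $r>\delta$ one finds $m=3p-2r$. These are the exponents that appear in \cite[\S5.4.2]{W}.
\end{remark}

\end{document}
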